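\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\bS{\mathbb S}
\def\D{\mathcal D}
\def\B{\mathcal B}
\def\cc{\mathfrak c}
\def\pp{\mathfrak p}
\def\mm{\mathfrak m}
\def\st{\operatorname{st}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\halmos{{}{\hfill $\Box$}\vskip 5pt\par}

\begin{document}
\title{Norms on Prime Quotients of $C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact Hausdorff space and $\pp$ a prime ideal of $C(X)$. We prove in ZFC that if $C(X)/\pp$ has a submultiplicative norm, then it has cardinality $2^{\aleph_0}$. With the theorem of Dales and Esterle, this determines under CH exactly which prime ideals are kernels of homomorphisms into Banach algebras, settling the normability problem of Dales and Woodin. In the other direction, over an arbitrary model of ZFC we construct a ccc poset of cardinality $2^{\aleph_0}$ that adds a norm to the finite elements of a given ordered field of that cardinality, and to those of an ultrapower of the reals of the extension. Hence every model of ZFC has a ccc extension, with the same value of the continuum, in which $C(X)$ has a discontinuous homomorphism for every infinite $X$.
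\end{abstract}

\section{Introduction}
Kaplansky asked whether every homomorphism from $C(X)$ into a Banach algebra is continuous, where $C(X)$ is the algebra of continuous real functions on a compact Hausdorff space $X$. The question comes down to norming the quotients $C(X)/\pp$ by non-maximal prime ideals (see \cite{DalesBook}). The basic example, studied by B. Johnson \cite{Johnson}, is the algebra of finite elements of an ultrapower $\R^\omega/U$. Write $\cc=2^{\aleph_0}$. Assuming the continuum hypothesis (CH), H. G. Dales \cite{Dales} and J. Esterle \cite{Esterle1,Esterle2} proved that $C(X)/\pp$ is normable whenever it has cardinality $\cc$. Each of the two hypotheses of this theorem left a problem behind.

The first concerns the cardinality of the quotient. An argument of Esterle bounds by $\cc$ the value group of an ordered field whose finite elements are normable. However, a field can be larger than its value group. Even under GCH, normability was left undecided for quotients and fields of cardinality $\aleph_2$ with value group of cardinality $\aleph_1$. This is the normability problem of the monograph of Dales and W. H. Woodin \cite{DW2}. For surveys of the subject see \cite{DalesBook,Esterle3}.

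The second concerns CH. R. Solovay and Woodin showed that all homomorphisms of $C(X)$ may be continuous \cite{DW1}. Woodin \cite{Woodin} later obtained a discontinuous homomorphism after adding $\aleph_2$ Cohen reals to a model of CH, and asked about larger values of $\cc$. B. Dumas \cite{Dumas} treated $\aleph_3$ Cohen reals over a model of CH with a simplified $(\omega_1,2)$-morass, and Y. Aoki \cite{Aoki} combined a discontinuous homomorphism with a weak forcing axiom. These constructions begin with a model of CH, and take their norm from Esterle's algebra of formal power series.

We prove one theorem about each problem. The first says that the cardinality hypothesis is necessary: \emph{in ZFC, a normable quotient $C(X)/\pp$ has cardinality $\cc$} (Theorem \ref{prime}). The same holds for an ordered field whose finite elements are normable. So the undecided case has a negative answer, and under CH the theorem of Dales and Esterle becomes an equivalence.

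The second says that an ordered field of cardinality $\cc$ can always be given such a norm by ccc forcing of cardinality $\cc$, and that the forcing can keep up with the reals it adds (Theorem \ref{main}). Hence \emph{every model of ZFC has a ccc extension with the same value of $\cc$ in which $C(X)$ has a discontinuous homomorphism for every infinite $X$}. We assume no cardinal arithmetic and no morass. The ground model may be one in which all homomorphisms are continuous, and the resulting ultrapower need not embed in the Esterle algebra.

The forcing represents an ordered field by germs of slowly varying real functions. It is modelled on the posets that embed linear orders in $(\omega^\omega,<^*)$, as in R. Laver \cite{Laver}. We smooth the germs to bounded analytic functions on half-planes, the setting of Dales's construction \cite{Dales}, where a norm can be written down. Most of the work is in the chain condition. Its proof extends an ultrafilter along the iteration, in the spirit of the ultrafilter limits of \cite{GMS}, and uses the strong honest definitions of A. Chernikov and P. Simon \cite{CS}. Section 3 can be read independently of this material.

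\section{Preliminaries}
Algebras are real, and norms on algebras are submultiplicative. The complex versions of our results follow by complexification. For an ordered field $K$, we write $K^\#$ for its ring of finite elements and $\st:K^\#\to\R$ for the standard part map.

A \emph{semialgebraic} set or function is one definable without parameters in the ordered field $\R$. We interpret it in every real closed field. A \emph{box} is a product of bounded open intervals with rational endpoints. A \emph{cell} is an open semialgebraic cylindrical $C^1$ cell, relative to the order in which the coordinates are listed. A \emph{base} of a cell is its projection to an initial segment of the coordinates. We say that $O$ \emph{projects into} $O'$ if the evident coordinate projection, which may permute coordinates, maps $O$ into $O'$.

We use the following consequences of cell decomposition \cite{BCR,vdD}. A semialgebraic set contains finitely many cells which cover all its algebraically independent tuples, in every real closed field. A semialgebraic function on the set may be assumed $C^1$ on these cells. If $C_0$ is a base of a cell $C$, there is a semialgebraic $C^1$ diffeomorphism $C_0\times\R^b\to C$ commuting with the projections to $C_0$.

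\begin{lemma}\label{box}
Let $F\subseteq K$ be real closed fields, and let $r$ be a tuple from $K^\#$ with $\st(r)$ algebraically independent over $\st(F^\#)$. Then $r$ is algebraically independent over $F$. Every set definable over $F$ that contains $r$ contains $\overline B$, for some box $B\ni\st(r)$.
\end{lemma}
Proof: Scale a non-zero polynomial over $F$ so that its largest coefficient has absolute value $1$. Its standard part does not vanish at $\st(r)$. So the polynomial has constant non-zero sign on a closed box about $\st(r)$. Now apply quantifier elimination. \halmos

In particular, the transcendence degree of $\st(K^\#)$ over $\st(F^\#)$ is at most that of $K$ over $F$.

\begin{definition}$($Height, controlled path$)$
Give $\R^k$ the maximum norm. For an open semialgebraic $O\subseteq\R^k$, the height of $u\in O$ is
\[ h_O(u)=\max\{2,\ |u|,\ 1/\dist(u,\R^k\setminus O)\}. \]
Put $h_O=\infty$ off $O$. A bound is a continuous function $\Lambda:[0,\infty)\to[2,\infty)$. A path is a locally Lipschitz function from a subinterval of $[0,\infty)$ to some $\R^k$. A path $\gamma$ is $\Lambda$-controlled in $O$ on an interval $J$ if $h_O(\gamma(t))\le\Lambda(t)$ on $J$ and $|\gamma'|\le\Lambda$ almost everywhere on $J$. We say ``from $n$'' if $J=[n,\infty)$, and ``eventually'' if this holds for some $n$.
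\end{definition}
Heights have the following properties.
\begin{enumerate}
\item[(H1)] If $O$ projects into $O'$, the projection does not increase heights.
\item[(H2)] A continuous semialgebraic function on $O$ is bounded by a power of $h_O$.
\item[(H3)] If $|u'-u|\le 1/(2h_O(u))$, then $h_O(u')\le 2h_O(u)$.
\end{enumerate}
The first and third are immediate. For (H2), the graph of $h_O$ over $O$ is closed, and a continuous semialgebraic function on a closed set has polynomial growth \cite[Section 2.6]{BCR}.

\begin{lemma}\label{splice}
Let $C_0$ be a base of a cell $C$. There is $m$ such that the following hold for every bound $\Lambda$.
\begin{enumerate}
\item[(a)] A path that is $\Lambda$-controlled in $C_0$ on $J$ has a lift that is $\Lambda^m$-controlled in $C$ on $J$.
\item[(b)] If two lifts of one path are $\Lambda$-controlled in $C$ on $[n,n+1]$, then some lift that is $\Lambda^m$-controlled there agrees with the first at $n$ and with the second at $n+1$.
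\end{enumerate}
\end{lemma}
Proof: Apply (H2) to the diffeomorphism $C_0\times\R^b\to C$ and its inverse, to bound their derivatives and the heights of their values. This reduces us to $C=C_0\times\R^b$. There we use the zero lift for (a), and linear interpolation for (b). \halmos

We call the operation in (b) \emph{splicing} the first lift to the second.

\section{The cardinality of a normed quotient}
In this section $A$ is either $K^\#$, for an ordered field $K\supseteq\R$, or $C(X)/\pp$, for a prime ideal $\pp$. In both cases $A$ is a totally ordered local integral domain, and $A=\R\oplus\mm$ with $\mm$ the maximal ideal. In the second case $\mm$ consists of the classes $[f]$ of the functions vanishing at a certain point $x_0$, and $f\mapsto[f]$ preserves maxima and minima \cite[Chapters 5 and 14]{GJ}.

Assume that $A$ has a norm. If $m\in\mm$ and $\lambda\neq0$ is complex, then $(\lambda-m)(\bar\lambda-m)$ is invertible in $A$. So the spectral radius formula gives $\|m^n\|^{1/n}\to0$. Put $\nu(a)=(\|a^n\|)_{n\ge1}$. Then
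\begin{equation}\label{nu}
0\neq a\in b\,\mm\quad\Longrightarrow\quad\nu(a)\neq\nu(b).
\end{equation}
This is the observation behind Esterle's bound on the value group.

Let $\theta$ be a large regular cardinal. Fix $N\prec H_\theta$ of cardinality $\cc$, closed under countable sequences, that contains the norm and the objects defining $A$. Every real sequence is in $N$. So for every $z\in\mm$ there is $b\in\mm\cap N$ with $\nu(b)=\nu(z)$.

\begin{lemma}\label{approx}
Suppose that for each non-zero $z\in\mm$ there are $a,t\in A\cap N$ with $t\in z\,\mm$ and $z-a\in tA$. Then $|A|=\cc$.
\end{lemma}
Proof: Let $x\in\mm$. We show that $x\in N$. For $k\ge1$ let $E_k$ be the set of pairs $(a,t)$ from $A\cap N$ such that $x-a=tu$ for some $u$ with $\|u\|\le k$. Put
\[ \delta_{k,n}=\inf\{\|t^n\| : (a,t)\in E_k\}. \]
Choose a countable $E_k'\subseteq E_k$ that gives the same infimum for every $n$. The sequence $(E'_k)$ belongs to $N$. By elementarity there is $y\in\mm\cap N$ such that, for all $k$ and all $(a,t)\in E_k'$, we have $y-a=tv$ for some $v$ with $\|v\|\le k$. Let $z=x-y$. For each such pair $z=t(u-v)$, so
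\[ \|z^n\|\le(2k)^n\delta_{k,n}\qquad(k,n\ge1). \]
Suppose $z\ne0$. Take $a$ and $t=zm$ as in the hypothesis. Then $(y+a,t)\in E_k$ for some $k$. Hence
\[ 0<\|z^n\|\le(2k)^n\|t^n\|\le(2k)^n\|z^n\|\,\|m^n\| \]
for all $n$. This contradicts $\|m^n\|^{1/n}\to0$. \halmos

\begin{theorem}\label{field}
If $K\supseteq\R$ is an ordered field and $K^\#$ is normable, then $|K|=\cc$.
\end{theorem}
Proof: By (\ref{nu}), two elements of $K^\#$ with the same $\nu$ generate the same ideal. Given $0\neq z\in\mm$, take $b\in\mm\cap N$ with $\nu(b)=\nu(z)$, and put $a=\st(z/b)\,b$. Then $a\in N$ and $z-a\in z\,\mm$. Take $t\in\mm\cap N$ with $\nu(t)=\nu(z-a)$, and apply Lemma \ref{approx}. \halmos

A prime quotient need not be a valuation ring, so the next proof also uses the functional calculus.

\begin{theorem}\label{prime}
Let $X$ be a compact Hausdorff space and $\pp$ a prime ideal of $C(X)$. If $C(X)/\pp$ is normable, then $|C(X)/\pp|=\cc$.
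\end{theorem}
Proof: We use the following test for divisibility. Let $f,f',\mu\in C(X)$ with $f',\mu\ge0$, and suppose that $\mu$ vanishes at $x_0$ and wherever $f'$ vanishes. Then
\begin{equation}\label{div}
|[f]|\le[f'][\mu]\quad\Longrightarrow\quad[f]\in[f']\,\mm.
\end{equation}
Indeed, we may truncate $f$ so that $|f|\le f'\mu$ without changing $[f]$. Then $f/f'$, extended by $0$, is continuous and vanishes at $x_0$.

We verify the hypothesis of Lemma \ref{approx}. It suffices to treat $z>0$. Take a positive $b\in\mm\cap N$ with $\nu(b)=\nu(z)$, and a representative $g\in N$ of $b$ with $0\le g\le\exp(-1)$. Put
\[ w=(\log(1/g))^{-1/8}. \]
This function, and the quotients and powers formed from $g$ below, are defined to be $0$ where $g=0$. Both $w$ and $g/w$ are continuous.

If $z\le[gw]$, then $z\in b\,\mm$ by (\ref{div}), contrary to (\ref{nu}). So $z$ has a representative $f\ge gw$. If $z\ge[g/w]$, then $b\le[f][w]$ and $b\in z\,\mm$, again contrary to (\ref{nu}). Hence $z$ lies in
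\[ J=\{a\in A: 0\le a\le[g/w]\}. \]

Let $S\in N$ be a maximal subset of $J$ whose elements differ pairwise by more than $[gw^3]$. We claim that $|S|\le\cc$. For $a\in S$ choose a representative with $0\le f_a\le g/w$, and put
\[ k_a=g^{\,1+f_aw/g}. \]
Then $g^2\le k_a\le g$, so $k_a$ is continuous and $[k_a]\ne0$. Let $a>a'$ in $S$. The function $(f_a-f_{a'}-gw^3)^+$ is not in $\pp$. Wherever it is positive we have $k_a\le k_{a'}\mu$, where
\[ \mu=g^{w^4}=\exp\bigl(-\sqrt{\log(1/g)}\,\bigr). \]
So its product with $(k_a-k_{a'}\mu)^+$ is zero. Since $\pp$ is prime, $[k_a]\le[k_{a'}][\mu]$. By (\ref{div}) and (\ref{nu}), the map $a\mapsto\nu([k_a])$ is injective on $S$. This proves the claim, and so $S\subseteq N$.

By maximality there is $a\in S$ with $|z-a|\le[gw^3]$. Put $t=[gw^2]\in N$. Then $t\le[f][w]$ and $|z-a|\le t[w]$. By (\ref{div}), $t\in z\,\mm$ and $z-a\in tA$. \halmos

The converse under CH is the theorem of Dales and Esterle quoted in the introduction. So we have the following.

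\begin{corollary}$($CH$)$
A prime ideal $\pp$ of $C(X)$ is the kernel of a homomorphism into a Banach algebra if and only if $|C(X)/\pp|=\cc$.
\end{corollary}

Theorem \ref{field} also explains the countable supports in the Esterle algebra. Its group of exponents contains increasing $\omega_1$-sequences, so allowing all well-ordered supports gives a field with at least $2^{\aleph_1}$ elements. If $2^{\aleph_0}<2^{\aleph_1}$, the finite elements of that field have no norm.

\section{Constructing a norm from a system of paths}
A \emph{tuple from} a transcendence basis will always be a finite tuple of distinct elements.

\begin{definition}$($Slow system$)$
Let $K\supseteq\R$ be real closed, and let $T$ be a transcendence basis of $K$ over $\Q$ that contains a transcendence basis of $\R$. A slow system assigns to each $c\in T$ a path $\hat c:[0,\infty)\to\R$ so that:
\begin{enumerate}
\item if $c$ is real, then $\hat c$ is constant with value $c$;
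\item if $c$ is a tuple from $T$ and $O\ni c$ is open and semialgebraic, then $\hat c$ is eventually $\Lambda$-controlled in $O$ for some bound $\Lambda=\exp(o(t))$.
\end{enumerate}
\end{definition}

For $k\in\omega$, let $\B_k$ be the algebra of bounded holomorphic functions on $\{\re\zeta>k\}$, with supremum norm $|\cdot|_k$. Restriction embeds $\B_k$ in $\B_{k+1}$. Let $\B$ be the union of these algebras.

\begin{lemma}\label{normB}
The algebra $\B$ is normable.
\end{lemma}
Proof: Let $\|g\|$ be the infimum of $\sum_k\exp(k^2)|g_k|_k$ over the finite sums $g=\sum g_k$ with $g_k\in\B_k$. This is a seminorm, and it is submultiplicative because $\B_k\B_l\subseteq\B_{\max(k,l)}$. For real $a$ put
\[ \lambda_a(g)=\int_{\re\zeta=\sigma}g(\zeta)\exp(a\zeta)\,\zeta^{-2}\,d\zeta . \]
For $g\in\B_k$ this is independent of $\sigma>k$, by Cauchy's theorem. Taking $\sigma=k+1$ gives $|\lambda_a(g)|\le\pi\exp(a(k+1))|g|_k$. Hence $|\lambda_a(g)|\le C_a\|g\|$ on $\B$, for some constant $C_a$. If $\|g\|=0$, then every $\lambda_a(g)$ vanishes, and $g=0$ by uniqueness of the Fourier transform. \halmos

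\begin{theorem}\label{analytic}
If $K$ has a slow system, there is an $\R$-algebra monomorphism from $K^\#$ into $\B$. In particular $K^\#$ is normable.
\end{theorem}
Proof: For $c\in T$ let $y_c(s)=\hat c(\log s)$ for $s\ge1$, and $y_c(s)=\hat c(0)$ for $s\le1$. Then $y_c$ is Lipschitz, and $|y_c'(s)|\le s^{-1/2}$ for almost all large $s$. The function
\[ \tilde c(z)=\pi^{-1/2}\int_{\R}y_c(u)\exp(-(z-u)^2)\,du \]
is entire and is real on $\R$. It is the constant $c$ if $c$ is real. The kernel has integral $1$, so splitting the integral at $|u-s|=s/2$ gives
\begin{equation}\label{smooth}
|\tilde c(z)-y_c(s)|=O(s^{-1/2})\qquad(s=\re z\to\infty,\ |\im z|<2).
\end{equation}
If $c$ is a tuple from $T$ and $O\ni c$ is open and semialgebraic, then $h_O(y_c(s))=s^{o(1)}$. By (H3), $\tilde c(s)\in O$ for large real $s$. Since $c$ is algebraically independent, it follows that every formula true of $c$ is true of both $y_c(s)$ and $\tilde c(s)$ for large real $s$.

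Let $a\in K$. For some tuple $c$ from $T$ and some $k$, $a$ is the $k$-th root in $K$ of a polynomial $\Pi(c,Y)$ without repeated roots, where $\Pi$ has rational coefficients. Let $\Delta(u)$ be the product of the leading coefficient and the discriminant of $\Pi(u,Y)$. Let $O$ be the open set of real $u$ such that $\Delta(u)\ne0$ and $\Pi(u,Y)$ has at least $k$ real roots. Let $F(u)$ be the $k$-th of these. Thus $c\in O$ and $a=F(c)$.

For $u\in O$, let $2\rho(u)$ be the smaller of $1$ and the distance from $u$ to the complex zero set of $\Delta$. Then $F$ extends holomorphically to the polydisc of radius $2\rho(u)$ about $u$. These extensions are compatible, since two such polydiscs that meet do so in a convex set containing a non-empty real open set. On the polydisc of radius $\rho(u)$, the derivative of $F$ is bounded by
\[ \max\{|\partial_v\Pi(v,Y)/\partial_Y\Pi(v,Y)| : |v-u|\le\rho(u),\ \Pi(v,Y)=0\}. \]
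This maximum and $1/\rho(u)$ are continuous semialgebraic functions of $u$. By (H2), both are at most $s^{o(1)}$ at $u=y_c(s)$. So by (\ref{smooth}), $F\circ\tilde c$ is holomorphic on a half-strip $\{\re z>n,\ |\im z|<2\}$, and there
\begin{equation}\label{close}
F(\tilde c(z))=F(y_c(\re z))+o(1).
\end{equation}

Let $\Theta(a)$ be the germ of $F\circ\tilde c$ as $n\to\infty$. Any identity between semialgebraic functions that holds at $c$ holds at $\tilde c(s)$ for large real $s$. By the identity theorem, $\Theta$ is therefore a well-defined unital ring homomorphism. It is injective because $K$ is a field. It fixes $\R$, since every real is algebraic over a real tuple from $T$. If $a$ is finite, then $F(y_c(s))$ is bounded for large $s$, so $\Theta(a)$ is bounded by (\ref{close}). Sending $a$ to $\zeta\mapsto\Theta(a)(\log\zeta)$ gives the required monomorphism. \halmos

\section{Adding paths by forcing}
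For bounds, write $\Lambda\ll\Lambda'$ if $\log\Lambda=o(\log\Lambda')$. In that case every power of $\Lambda$ is eventually below $\Lambda'$, and there is a bound strictly between the two. By diagonalization, fix bounds $\Lambda_\xi,L_\xi=\exp(o(t))$ such that
\[ 2\ll\Lambda_0,\qquad \Lambda_\xi\ll L_\xi,\qquad L_\eta\ll\Lambda_\xi\qquad(\eta<\xi<\omega_1). \]

A \emph{path iteration} is a finite support iteration $\langle\PP_\xi,\dot Q_\xi\mid\xi<\omega_1\rangle$ of the following kind. Write $V_\xi$ for the extension of the ground model $V$ by $\PP_\xi$, and $\R_\xi$ for its reals. In $V_\xi$ we are given an arbitrary real closed field $K_\xi$ that contains $\R_\xi$ and all earlier $K_\eta$. Let $R_\xi$ be a transcendence basis of $\R_\xi$ over $\Q\cup\bigcup_{\eta<\xi}\R_\eta$. Given the increasing transcendence bases $T_\eta$ of the fields $K_\eta$, put
\[ A_\xi=R_\xi\cup\bigcup_{\eta<\xi}T_\eta . \]
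Since $\st(K_\eta^\#)=\R_\eta$, this set is algebraically independent by Lemma \ref{box}. Extend it to a transcendence basis $T_\xi$ of $K_\xi$ over $\Q$, and let $S_\xi=T_\xi\setminus A_\xi$.

Elements of $R_\xi$ receive constant paths. The poset $Q_\xi$, defined below, will add paths for the elements of $S_\xi$ so that the following holds.
\begin{enumerate}
\item[(P$_\xi$)] For $d\in S_\xi$, $|\hat d'|\le L_\xi$ almost everywhere. If $e$ is a tuple from $T_\xi$ and $O\ni e$ is open and semialgebraic, then $\hat e$ is eventually $L_\xi$-controlled in $O$.
\end{enumerate}

Assume (P$_\eta$) for $\eta<\xi$, and work in $V_\xi$. Call a bound \emph{moderate} if it is a power of $\Lambda_\xi$.

\begin{lemma}\label{old}
If $e$ is a tuple from $A_\xi$ and $O\ni e$ is open and semialgebraic, then $\hat e$ is eventually $\Lambda_\xi$-controlled in $O$.
\end{lemma}
Proof: Write $e=(c,r)$, with $r$ from $R_\xi$ and $c$ empty or from some $T_\eta$, $\eta<\xi$. By Lemma \ref{box}, $\{c\}\times\overline B\subseteq O$ for a box $B\ni r$. Apply (P$_\eta$) to the open set $\{u:\{u\}\times\overline B\subseteq O\}$. \halmos

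\begin{definition}$($Assertion, witness, $Q_\xi)$
An assertion is a formal statement of one of two kinds:
\begin{enumerate}
\item[(a)] ``$\rho<\hat d(s)<\rho'$'', where $d\in S_\xi$ and $s\ge0$, $\rho$, $\rho'$ are rational;
\item[(b)] ``$h_O(\hat e(t))\le L_\xi(t)$ for all $t\ge n$'', where $n\in\omega$, $e$ is a tuple from $T_\xi$, and $O\ni e$ is open and semialgebraic.
\end{enumerate}
A witness for a finite set $p$ of assertions is a quadruple $(c,d,C,f)$ such that:
\begin{enumerate}
\item $c$ and $d$ are tuples from $A_\xi$ and $S_\xi$ that include all elements mentioned in $p$;
\item $C\ni(c,d)$ is a cell that projects into each set $O$ mentioned in $p$;
\item $f$ is a path on $[0,\infty)$ with $|f'|\le L_\xi$ almost everywhere, and $(\hat c,f)$ is eventually moderately controlled in $C$;
\item with $f$ in place of $\hat d$, all assertions of $p$ hold with strict inequalities.
\end{enumerate}
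$Q_\xi$ is the set of finite sets of assertions that have a witness, ordered by reverse inclusion.
\end{definition}

\begin{lemma}\label{generic}
Every condition has a witness whose tuples include any given finite subset of $T_\xi$. A generic filter determines paths $\hat d$, for $d\in S_\xi$, that satisfy all its assertions and {\rm(P$_\xi$)}. If $(c,d,C,f)$ is a witness for $p$, $n\in\omega$ and $\varepsilon>0$, then some extension of $p$ forces $|\hat d-f|<\varepsilon$ on $[0,n]$.
\end{lemma}
Proof: Let $(c,d,C,f)$ be a witness for $p$, and let $e\in O$ be as in (b). Enlarge $(c,d)$ to $(c_*,d_*)$ so as to include $e$. Choose a cell $C_*\ni(c_*,d_*)$ projecting into $C$ and $O$. By Lemmas \ref{old} and \ref{splice}, a tail of $\hat c_*$ has a moderately controlled lift $(\hat c_*,f_*)$ in $C_*$. At a late time, splice $f$ to the $d$-part of $f_*$ in $C$, and keep the new coordinates constant before that time. Moderate bounds are eventually below $L_\xi$, so the result is a witness for $p$. It is also a witness for $p$ together with assertion (b) for $e$, $O$ and a large $n$.

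We may always add assertions of kind (a) that are true of a witness. So the generic filter determines $\hat d$ at rational times, and finitely many of these values can be approximated by a witness for any given condition in the filter. The Lipschitz estimates and the assertions (b) pass to the limit, and then extend to all times by continuity. This gives (P$_\xi$). The last statement follows from the common Lipschitz estimate, by using a fine grid in $[0,n]$. \halmos

\section{Reflections and requirements}
To prove the chain condition we shall amalgamate a condition with a copy of it in a countable elementary submodel. Whether this is possible at one stage depends on the paths added earlier. So each stage must prepare for whatever later stages may ask. This section describes what can be asked. Let $\theta$ be a sufficiently large regular cardinal.

\begin{definition}$($Reflection$)$
A reflection in a model $W$ consists of a countable $N\prec H_\theta$, an ultrafilter $\D$ on a set $I$, and for each $a\in H_\theta$ a family $(a_i)_{i\in I}$ of elements of $N$, such that:
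\begin{enumerate}
\item $a_i=a$ if $a\in N$;
\item every formula true in $H_\theta$ of $a,b,\dots$ is true of $a_i,b_i,\dots$ for $\D$-almost all $i$.
\end{enumerate}
\end{definition}
Every countable $N\prec H_\theta$ is part of a reflection. Let $I$ consist of the finite sets of true statements with parameters in $H_\theta$. For each $i$, use elementarity to move the parameters into $N$, fixing those already there. Let $\D$ contain $\{i:i\supseteq i_0\}$ for every $i_0\in I$.

\begin{definition}$($Continuation$)$
A continuation of a reflection is a generic extension $W[G]$ by a poset $\bS\in N$, together with an ultrafilter $\D'\supseteq\D$ on $I$ in $W[G]$ that contains $\{i:p_i\in G\}$ for each $p\in G$.
\end{definition}
A continuation carries a reflection, with submodel $N'=N[G]$ and $(\dot a^G)_i=(\dot a_i)^G$. Indeed, if $p\in G$ forces a formula of $\dot a$, then for almost all $i$ the condition $p_i$ is in $G$ and forces it of $\dot a_i$. Modulo $\D'$, these families are independent of the choice of names and agree with the old ones. In particular $N'\cap W=N$. By two-step iteration, a continuation of a continuation is a continuation.

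\begin{lemma}\label{cont}
\begin{enumerate}
\item[(a)] If $\bS\in N$ forces that its extension can be made a continuation, then $\bS$ is ccc.
\item[(b)] If $(W[G^1],\D^1)$ and $(W[G^2],\D^2)$ are continuations with $G^1,G^2$ mutually generic, then $W[G^1\times G^2]$ is a continuation for some ultrafilter containing $\D^1\cup\D^2$.
\item[(c)] If $G^1,G^2$ are mutually generic, a real tuple $r\in W[G^1]$ that is algebraically independent over $\R\cap W$ is so over $\R\cap W[G^2]$.
\end{enumerate}
\end{lemma}
Proof: (a) Let $A\in N$ be an antichain and $p\in A$. In a continuation with $p\in G$ we have $p_i\in A\cap G$ for some $i$. So $p=p_i\in N$. Thus every antichain in $N$ is countable, and elementarity applies.

(b) Suppose $p^l$ forces $\dot X^l\in\dot\D^l$, for $l=1,2$. The set of $i$ such that some extension of $p^l$ forces $i\in\dot X^l$ lies in $W$ and is forced by $p^l$ to contain $\dot X^l$. So it is in $\D$. An index in both sets gives an extension of $(p^1,p^2)$ forcing $\dot X^1\cap\dot X^2\ne\emptyset$. Hence $\D^1\cup\D^2$ extends to an ultrafilter, and any such ultrafilter will do.

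(c) This is standard; compare \cite[Section 6]{Dumas}. Suppose $p\in G^1$ forces over $W[G^2]$ that a non-zero polynomial $\Pi$ vanishes at $\dot r$. In $W$, let $Y$ be the set of real tuples $y$ such that, for each box $B\ni y$, some extension of $p$ forces $\dot r\in B$. Then $\Pi$ vanishes on $Y$, and $r$ is in the closure of $Y$. Vanishing on $Y$ is a system of linear equations over $\R\cap W$ in the coefficients. So a non-zero polynomial in $W$ vanishes on $Y$, hence at $r$, a contradiction. \halmos

Now fix a path iteration, an ordinal $\lambda<\omega_1$, and a reflection $(N,\D_0)$ in $V$ with $N$ containing both of them and all the data of Section 5. Then $\lambda\subseteq N$. We shall construct increasing ultrafilters $\D_\xi\in V_\xi$, for $\xi\le\lambda$, that make each $V_\xi$ a continuation. Write $N_\xi$ for its submodel. By passing to the quotient poset, $V_\xi$ is also a continuation of $V_\eta$ for $\eta<\xi$.

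Suppose $\D_\xi$ has been constructed, and let $e$ be a tuple from $T_\xi$. Write $e^i$ for $e$ followed by the copies $a_i$ of those entries $a$ of $e$ that are not in $N_\xi$. For almost all $i$, $e^i$ is a tuple of distinct elements of $T_\xi$, and each $a_i$ lies in the same set $R_\eta$ or $S_\eta$ as $a$. There are \emph{two projections} of $e^i$, onto $e$ and onto $e_i$.

If $e$ is from $A_\xi$, then for each $n$ and each $\delta>0$,
\begin{equation}\label{near}
|\hat e-\hat e_i|<\delta\ \text{ on }[0,n],\ \text{ for almost all }i.
\end{equation}
To see this, reflect the statement that $\hat e$ is within $\delta/2$ of a suitable rational polynomial on $[0,n]$.

\begin{definition}$($Requirement$)$
A requirement for $e$ is a pair $(\varphi,\psi)$ of open semialgebraic sets, in the coordinates of $(e,x)$ and $(e^i,x)$ respectively, where $x$ is a further finite tuple of variables.

It is possible at $\xi$ if it is realized in some continuation $(N',\D')$ of $V_\xi$. This means that there are a real closed field $K'\supseteq K_\xi$ and a tuple $x$ from $K'$, both in $N'$, with $(e,x)\in\varphi$ and with $(e^i,x)\in\psi$ for $\D'$-almost all $i$.

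An index $i$ meets it from $n$ with bound $\Lambda$ if there is a path $z$ such that $(\hat e,z)$ and $(\hat e_i,z)$ are $\Lambda$-controlled in $\varphi$ from $n$, and $(\hat e^i,z)$ is eventually $\Lambda$-controlled in $\psi$.
\end{definition}
Possibility is expressed in $V_\xi$ by the forcing relation. In a realization we also have $(e_i,x)\in\varphi$ for almost all $i$, because $x\in N'$. Adding new infinitesimals over $K'$ to the entries of $x$, we may assume that $x$ is algebraically independent over $K_\xi$. Then a semialgebraic set containing $(e^i,x)$ for almost all $i$ includes a single cell with that property, for any prescribed order of the coordinates.

\begin{lemma}\label{conj}
Given finitely many requirements possible at $\xi$, there is a requirement possible at $\xi$, for the union of their tuples, such that an index meeting it meets each of them, from the same time and with the same bound.
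\end{lemma}
Proof: Realize them in mutually generic continuations, and combine these by Lemma \ref{cont}(b). In the resulting submodel, amalgamate the real closed fields over $K_\xi$. Concatenate the tuples $x$, and intersect the inverse images of the sets $\varphi$, and those of the sets $\psi$. Now use (H1). \halmos

The induction will maintain the following statement.
\begin{enumerate}
\item[(I$_\xi$)] For each requirement for a tuple from $T_\xi$ that is possible at $\xi$, there is $n$ such that $\D_{\xi+1}$-almost all $i$ meet it from $n$ with bound $\Lambda_{\xi+1}$.
\end{enumerate}

\section{Meeting the requirements}
Throughout this section we assume that $\xi<\lambda$, that $\D_\xi$ has been constructed, and that (I$_\eta$) holds for all $\eta<\xi$. We need two kinds of extension. The first is by the real numbers in $R_\xi$, whose paths must be constant. The second is by the elements of $S_\xi$, whose paths are generic.

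\subsection{Extension by real numbers}
We use strong honest definitions for real closed fields, in the following form (\cite{CS}; see also \cite[Section 2.3]{CSt}).

\begin{lemma}$($Chernikov, Simon$)$\label{honest}
For each semialgebraic set $\chi$ in coordinates $(u,y)$ there is $k$ with the following property. Let $J\ge2$, and suppose $(u_0,y^l)\in\chi$ for $l=1,\dots,J$ in some real closed field. Then there is a set $Z\ni u_0$ with $Z\times\{y^l\}\subseteq\chi$ for all $l$, defined by a formula depending only on $\chi$, with $k$ of the tuples $y^l$ (not necessarily distinct) as parameters.
\end{lemma}

\begin{lemma}\label{reals}
Let $(\varphi,\psi)$ be a requirement for a tuple $e$ from $A_\xi$ that is possible at $\xi$. There are $n$ and a moderate bound $\Lambda$ such that $\D_\xi$-almost all $i$ meet it from $n$ with bound $\Lambda$.
\end{lemma}
Proof: Write $e=(c,r,s)$, where $c$ is from $T_\eta$ for some $\eta<\xi$, $r$ is from $R_\xi\cap N_\xi$, and $s$ is from $R_\xi\setminus N_\xi$. If $\xi=0$, then $c$ is empty, and we read both $K_\eta$ and $\R_\eta$ as the real algebraic numbers. Fix a realization $N',\D',K',x$ with $x$ algebraically independent over $K_\xi$.

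\medskip\noindent Step 1: Removing $s$.

Let $F$ be the real closure of $K_\eta(r,x)$ in $K'$. Then $\st(F^\#)$ has finite transcendence degree over $\R_\eta$, and $R_\xi$ is algebraically independent over $\R_\eta$. So after removing a finite subset, $R_\xi$ is algebraically independent over $\st(F^\#)$. The finite subset can be chosen in $N'$, and then it contains no entry of $s$.

By Lemma \ref{box} there is a box $B_0\ni s$ such that $(c,r,x)$ lies in the open set
\[ \varphi_1=\{(u,\rho,v):(u,\rho,\sigma,v)\in\varphi\text{ for all }\sigma\in\overline{B_0}\}. \]
Choose a cell $\psi_1$ that contains $(c^i,r,x)$ for $\D'$-almost all $i$, and whose two projections lie in $\varphi_1$. We may regard $(\varphi_1,\psi_1)$ as a requirement for $(c,r)$ realized by $x$, or as a requirement for $c$ realized by $(r,x)$.

\medskip\noindent Step 2: The lemma holds for $(\varphi_1,\psi_1)$, as a requirement for $(c,r)$.

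If $c$ is empty, choose a real tuple $z$ with $(r,z)\in\psi_1$ and use the constant path. Otherwise we shall apply (I$_\eta$) to a requirement that handles all values of $r$ in a box at once.

Let $B$ be a box and $\Omega$ an open semialgebraic set. Let $X$ be a $C^1$ semialgebraic map on an open set containing $\overline B\times\Omega$. Put
\[ \varphi^*=\{(u,w): w\in\Omega,\ (u,\rho,X(\rho,w))\in\varphi_1\text{ for all }\rho\in\overline B\}, \]
and define $\psi^*$ from $\psi_1$ in the same way. These sets are open. In $V_\eta$, call $B$ \emph{good} if, for some $\Omega$ and $X$, the requirement $(\varphi^*,\psi^*)$ for $c$ is possible at $\eta$.

Suppose $r$ lies in a good box. By (I$_\eta$), almost all $i$ meet $(\varphi^*,\psi^*)$ from a fixed time with bound $\Lambda_\xi$, by some path $w$. Put $z(t)=X(r,w(t))$. On $\varphi^*$, apply (H2) to
\[ \max_{\rho\in\overline B}\bigl(h_{\varphi_1}(u,\rho,X(\rho,w))+|DX(\rho,w)|\bigr), \]
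and argue likewise on $\psi^*$. This shows that $i$ meets $(\varphi_1,\psi_1)$ by the path $z$, with a moderate bound independent of $i$.

Suppose then that $r$ lies in no good box. Our realization is in a continuation of $V_\eta$. So over $V_\eta$ some condition of a poset in $N_\eta$ forces the following: there is a realization $(r,x)$ of the requirement $(\varphi_1,\psi_1)$ for $c$ in which $r$ is finite, and $\st(r)$ is algebraically independent over $\R_\eta$ and lies in no good box. Take $J$ mutually generic filters containing this condition, and amalgamate as in Lemma \ref{conj}. We obtain realizations $y^l=(r^l,x^l)$, for $l=1,\dots,J$, in a single field and a single continuation. By Lemma \ref{cont}(c), the tuples $\st(r^l)$ are jointly algebraically independent.

Apply Lemma \ref{honest} to $\varphi_1$ and $c$, and to $\psi_1$ and $c^i$. There are only finitely many choices of parameters, so one choice serves almost all $i$. We obtain a set $Z\ni c$, and a set $Z'$ containing almost all $c^i$, such that
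\[ Z\times\{y^l\}\subseteq\varphi_1,\qquad Z'\times\{y^l\}\subseteq\psi_1\qquad(l=1,\dots,J). \]
Both sets are definable over a tuple $w$ of entries of the $y^l$, whose length is bounded independently of $J$. Passing to a subtuple, we may assume that $w$ is algebraically independent.

Take $J$ greater than this bound, and let $F_0$ be the real closure of $\Q(w)$. Then $\st(F_0^\#)$ has transcendence degree less than $J$. Hence some $\st(r^l)$ is algebraically independent over it. Fix this $l$. By Lemma \ref{box}, $(r^l,w)$ is algebraically independent.

By definable choice there is a semialgebraic map $X$ such that
\begin{equation}\label{incl}
Z\times\{(\rho,X(\rho,w))\}\subseteq\varphi_1,\qquad Z'\times\{(\rho,X(\rho,w))\}\subseteq\psi_1
\end{equation}
when $\rho=r^l$. It is $C^1$ on a cell $E\ni(r^l,w)$. By Lemma \ref{box} over $F_0$, there is a box $B\ni\st(r^l)$ such that $(\rho,w)\in E$ and (\ref{incl}) hold for all $\rho\in\overline B$. Put $\Omega=\{w':\overline B\times\{w'\}\subseteq E\}$. Then $w$ realizes $(\varphi^*,\psi^*)$. So $B$ is a good box containing $\st(r^l)$, a contradiction.

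\medskip\noindent Step 3: Restoring $s$.

Choose a cell $\psi_2\subseteq\psi$ that projects into $\psi_1$ and contains $(e^i,x)$ for $\D'$-almost all $i$. The set of $i$ for which $e^i$ is in the corresponding base of $\psi_2$ belongs to $V_\xi$, so it is in $\D_\xi$. For such $i$, a tail of $\hat e^i$ has a moderately controlled lift in $\psi_2$, by Lemmas \ref{old} and \ref{splice}. At a late time, depending on $i$, splice the path $z$ of Step 2 to the $x$-part of this lift, in the cell $\psi_1$.

By (H1), both $(\hat c,r,z)$ and $(\hat c_i,r,z)$ remain moderately controlled in $\varphi_1$. Also $h_{B_0}(s_i)\le2h_{B_0}(s)$ for almost all $i$. So $(\hat e,z)$ and $(\hat e_i,z)$ are moderately controlled in $\varphi$, from the starting time of Step 2. None of the exponents depends on $i$. \halmos

\subsection{Extension by generic paths}

\begin{lemma}\label{amalg}
Let $p\in Q_\xi$, and let $(\varphi,\psi)$ be a requirement for a tuple $e$ from $T_\xi$ that is possible at $\xi$. There is $m$ such that the following holds for all large $n$ and all $\delta>0$. For $\D_\xi$-almost all $i$, some condition $q\supseteq p\cup p_i$ forces that $i$ meets $(\varphi,\psi)$ from $n$ with bound $L_\xi^m$, and that $|\hat e-\hat e_i|<\delta$ on $[0,n+1]$.
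\end{lemma}
Proof: By Lemma \ref{generic}, after enlarging $e$ and pulling back the requirement, we may assume that $e=(c,d)$, where $(c,d,C,f)$ is a witness for $p$. Write $d=(a,b)$, where $a$ lists the entries that are in $N_\xi$. Thus $d^i=(a,b,b_i)$, and we list $e^i$ as $(c^i,d^i)$. For almost all $i$, $p_i$ is obtained from $p$ by replacing each element of $T_\xi$ by its copy.

Fix a realization with $x$ algebraically independent over $K_\xi$. Choose in turn three cells, each containing the indicated tuple for almost all $i$:
\begin{enumerate}
\item $\Phi\ni(c,a,x,b)$, projecting into $\varphi$ and into $C$;
\item $\Psi^+\ni(c^i,a,b,b_i,x)$, contained in $\psi$, with both of its projections lying in $\Phi$;
\item $\Psi\ni(c^i,a,x,b,b_i)$, contained in $\Psi^+$ after permuting coordinates.
\end{enumerate}
Let $\Phi_0$ and $\Psi_0$ be the bases of $\Phi$ and $\Psi$ obtained by forgetting $b$ and $b_i$. Let $C^+$ be the base of $\Psi^+$ obtained by forgetting $x$. Then $e^i\in C^+$ for $\D_\xi$-almost all $i$.

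The pair $(\Phi_0,\Psi_0)$ is a requirement for $c$, realized by $(a,x)$. We return to $V_\xi$. By Lemma \ref{reals}, almost all $i$ meet this requirement from some fixed $n_0$, with a fixed moderate bound. Let $z=(\alpha,\chi)$ be a path by which $i$ does so, where $\alpha$ corresponds to $a$ and $\chi$ to $x$. In what follows, the exponents of the moderate bounds do not depend on $i$, $n$ or $\delta$. Take $n>n_0+1$ large.

\medskip\noindent Step 1: Paths for $b$ and $b_i$.

Lift $(\hat c,z)$ to a moderately controlled path $(\hat c,z,\beta)$ in $\Phi$. By (\ref{near}) and (H3), for almost all $i$ the path $(\hat c_i,z,\beta)$ is moderately controlled in $\Phi$ on $[n_0,n+2]$. On $[n+1,n+2]$, splice it to a moderately controlled lift of $(\hat c_i,z)$. This gives a path $\beta^*$ that agrees with $\beta$ up to time $n+1$, with $(\hat c_i,z,\beta^*)$ moderately controlled in $\Phi$ from $n_0$.

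A tail of $(\hat c^i,z)$ has a moderately controlled lift in $\Psi$. At a late time, depending on $i$, splice $\beta$ and $\beta^*$ separately in $\Phi$ to the two components of that lift. Now $(\hat c^i,\alpha,\beta,\beta^*,\chi)$ is eventually moderately controlled in $\Psi^+$.

Finally, redefine $(\alpha,\beta)$ on $[0,n]$. Let it follow $f$ until time $n-1$, and splice $f$ to the old $(\alpha,\beta)$ in $C$ on $[n-1,n]$. Put $\beta^*=\beta$ on $[0,n]$, and let $g=(\alpha,\beta,\beta^*)$.

\medskip\noindent Step 2: For almost all $i$, $(c^i,d^i,C^+,g)$ is a witness for $p\cup p_i$.

Both projections of $C^+$ lie in $C$. Since $n$ is large, all our moderate bounds are below $L_\xi/2$ from $n-1$ on. So $|g'|\le L_\xi$. The assertions of kind (a) concern times before $n-1$, and there both projections of $g$ equal $f$.

The assertions of kind (b) in $p$ hold strictly, by the choice of $f$ before $n-1$ and by moderate control in $C$ afterwards. For those in $p_i$, the strict inequalities on the compact interval $[0,n-1]$ persist for almost all $i$, by (\ref{near}). On $[n-1,n]$ we use (\ref{near}) and (H3). From $n$ on we use moderate control in $\Phi$.

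\medskip\noindent Step 3: The condition $q$.

Choose an integer $n'>n+1$ from which $(\hat c^i,g,\chi)$ is moderately controlled in $\Psi^+$. Add to $p\cup p_i$ assertion (b) for $e^i$, $C^+$ and $n'$. This condition has the same witness. By Lemma \ref{generic}, extend it to a condition $q$ that forces $|\hat d^i-g|<\varepsilon$ on $[0,n'+1]$, with $\varepsilon$ small.

Work in an extension by a generic filter containing $q$. By (\ref{near}), and since $\beta^*=\beta$ on $[0,n+1]$, we have $|\hat e-\hat e_i|<\delta$ there. As $n$ is large, the derivative of $\hat e^i$ is bounded by $L_\xi$ from $n$ on. By (H1) and (H3), $(\hat e,\chi)$ and $(\hat e_i,\chi)$ are $L_\xi$-controlled in $\varphi$ on $[n,n'+1]$. Likewise $(\hat e^i,\chi)$ is $L_\xi$-controlled in $\Psi^+$ on $[n',n'+1]$.

The path $\hat e^i$ is $L_\xi$-controlled in $C^+$ from $n'$. Lift it to $\Psi^+$, and splice $\chi$ to this lift on $[n',n'+1]$. The resulting path shows that $i$ meets $(\varphi,\psi)$ from $n$ with bound $L_\xi^m$, where $m$ depends only on $\Psi^+$. \halmos

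\begin{lemma}\label{succ}
In $V_{\xi+1}$ there is an ultrafilter $\D_{\xi+1}$ that makes $V_{\xi+1}$ a continuation of $V_\xi$ and satisfies {\rm(I$_\xi$)}.
\end{lemma}
Proof: Let $G$ be the generic filter on $Q_\xi$. In $V$, fix a bound $M$ with $L_\xi\ll M\ll\Lambda_{\xi+1}$. Let $(\varphi,\psi)$ be a requirement for $e$ that is possible at $\xi$, and let $k\in\omega$. Define $I(\varphi,\psi,k)$ to be the set of $i$ such that, for some $n\ge k$, $i$ meets $(\varphi,\psi)$ from $n$ with bound $M$, and
\[ |\hat e-\hat e_i|<\exp(-n)\quad\text{on }[0,n+1]. \]
Consider these sets, the sets $\{i:p_i\in G\}$ for $p\in G$, and the members of $\D_\xi$. We claim that they have the finite intersection property. By Lemma \ref{conj} it suffices to consider one requirement, one $k$, one $p\in G$ and one $Y\in\D_\xi$. Apply Lemma \ref{amalg} to any $p'\supseteq p$, with $n$ large and $\delta=\exp(-n)$. Since $p_i\subseteq p'_i$ for almost all $i$, we obtain $i\in Y$ and an extension of $p'$ forcing $p_i\in G$ and $i\in I(\varphi,\psi,k)$. The claim follows by genericity. Let $\D_{\xi+1}$ be an ultrafilter containing all these sets.

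It remains to make the starting time independent of $i$. Given a possible requirement, we may shrink $\varphi$ to a cell in the coordinates $(e,x)$, keeping the requirement possible. Let $m$ be the exponent given for this cell by Lemma \ref{splice}. By (P$_\xi$), $\hat e$ has a lift $(\hat e,z_0)$ that is $M$-controlled in $\varphi$ from some $n_0$. Increase $n_0$ so that, from $n_0$ on, $2M^m\le\Lambda_{\xi+1}$ and $|\hat e_i'|\le M$ for almost all $i$. Since $M=\exp(o(t))$, there is $k\ge n_0$ with $2M^m\le\exp(n)$ on $[0,n+1]$ for all $n\ge k$.

Let $i\in I(\varphi,\psi,k)$, with time $n$ and path $z$. Splice $z_0$ to $z$ over $\hat e$ on $[n,n+1]$. Over $\hat e$, the new path is $M^m$-controlled in $\varphi$ from $n_0$. Over $\hat e_i$, it is $2M^m$-controlled on $[n_0,n+1]$ by (H3), and it is unchanged afterwards. So almost all $i$ meet the requirement from $n_0$ with bound $\Lambda_{\xi+1}$. \halmos

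\section{Discontinuous homomorphisms of $C(X)$ in a ccc extension of an arbitrary model}

\begin{theorem}\label{ccc}
Every path iteration is ccc. In its generic extension the field $K=\bigcup_{\xi<\omega_1}K_\xi$ contains $\R$, and $K^\#$ is normable.
\end{theorem}
Proof: Fix $\lambda<\omega_1$ and a reflection as in Section 6. Construct names for $\D_\xi$, $\xi\le\lambda$, by recursion. At successors use Lemma \ref{succ}. At a limit $\xi$, take any ultrafilter in $V_\xi$ containing the earlier ones. This gives a continuation, since every condition of $\PP_\xi$ belongs to an earlier $\PP_\eta$. By Lemma \ref{cont}(a), $\PP_\lambda$ is ccc. A finite support limit of ccc posets is ccc, so the whole iteration is ccc.

It follows that every real of the extension appears in some $V_\xi$. So $\R\subseteq K$, and $\bigcup_\xi R_\xi$ is a transcendence basis of $\R$. By the statements (P$_\xi$), the paths form a slow system for the basis $\bigcup_\xi T_\xi$. Apply Theorem \ref{analytic}. \halmos

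\begin{theorem}\label{main}
Let $U_0$ be a non-principal ultrafilter on $\omega$, and let $E\supseteq\R$ be an ordered field of cardinality $\cc$. There is a ccc poset of cardinality $\cc$ that forces the following.
\begin{enumerate}
\item There are an ultrafilter $U\supseteq U_0$ and a real closed field $K$, containing both $E$ and $\R^\omega/U$, such that $K^\#$ is normable.
\item For every infinite compact Hausdorff space $X$, there is a discontinuous homomorphism from $C(X)$ into a Banach algebra.
\end{enumerate}
The poset preserves all cardinals and the value of the continuum.
\end{theorem}
Proof: We define a path iteration. In $V_\xi$ let $U_\xi$ be an ultrafilter containing $U_0$ and all earlier $U_\eta$. Let $F_\xi$ be the ultrapower of $\R_\xi$ by $U_\xi$, computed in $V_\xi$. These fields form an increasing chain. Let $K_0$ be a real closed amalgam of $F_0$ and $E$ over $\R_0$. For $\xi>0$, let $K_\xi$ be a real closed amalgam of $F_\xi$ and $\bigcup_{\eta<\xi}K_\eta$ over $\bigcup_{\eta<\xi}F_\eta$. We take $|K_\xi|=|\R_\xi|$, so that $|Q_\xi|=|\R_\xi|$.

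The iteration is ccc by Theorem \ref{ccc}. Counting names by induction, it has a dense subset of cardinality $\cc$ and does not change the value of the continuum. Every real sequence of the extension appears in some $V_\xi$. So $U=\bigcup U_\xi$ is an ultrafilter, and $\bigcup F_\xi=\R^\omega/U$. The first conclusion follows from Theorem \ref{ccc}.

In the extension, let $X$ be an infinite compact Hausdorff space. Some member of $C(X)$ has infinite range. Hence there are $g\in C(X)$ and points $x_n$ with $0<g(x_n)\to0$. The map $f\mapsto(f(x_n))_n/U$ is a homomorphism from $C(X)$ into the completion of $K^\#$. It annihilates $(g-\varepsilon)^+$ for every $\varepsilon>0$, but not their uniform limit $g^+$. So it is discontinuous. \halmos

\begin{corollary}
If $\kappa$ is an infinite cardinal with $\kappa^{\aleph_0}=\kappa$, there is a ccc extension in which $2^{\aleph_0}=\kappa$ and $C(X)$ has a discontinuous homomorphism for every infinite compact Hausdorff space $X$.
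\end{corollary}
Proof: Add $\kappa$ Cohen reals, and then apply Theorem \ref{main}. \halmos

These norms need not come from the Esterle algebra. Suppose the ground model satisfies Martin's Axiom and $\cc>\aleph_1$. Then it has an increasing $\omega_2$-sequence in $(\omega^\omega,<^*)$, so $(\R^\omega/U)^\#$ has a strictly monotone $\omega_2$-sequence. The Esterle algebra has none, since it is a union of $\aleph_1$ sets without uncountable monotone sequences \cite{DW2}. Positive elements of $(\R^\omega/U)^\#$ are squares, so a monomorphism into an ordered field preserves order. Hence this normable algebra has no monomorphism into the Esterle algebra.

\section{Remaining questions}
Theorem \ref{main} is an iteration of length $\omega_1$, and it norms one ultrapower of the extension. We do not know whether it is consistent with the failure of CH that every prime quotient of cardinality $\cc$ is normable. By Theorem \ref{prime}, no more than that can be asked. A longer path iteration would be the natural candidate. Our proof of the chain condition does not apply to it, since we needed every stage below $\lambda$ to belong to one countable submodel.

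Our poset is also not Cohen forcing, and we do not decide whether adding an arbitrary number of Cohen reals to a model of CH produces a discontinuous homomorphism. By Theorem \ref{analytic}, it would be enough to find a slow system for one non-principal ultrapower of $\R$ in that extension.

\begin{thebibliography}{99}

\bibitem{Aoki} Y. Aoki, \emph{Discontinuous homomorphisms on $C(X)$ and the forcing axioms for EPC}, dissertation, Shizuoka University, 2023.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CS} A. Chernikov and P. Simon, ``Externally definable sets and dependent pairs II'', Trans. Amer. Math. Soc. 367 (2015), 5217--5235.

\bibitem{CSt} A. Chernikov and S. Starchenko, ``Regularity lemma for distal structures'', J. Eur. Math. Soc. 20 (2018), 2437--2466.

\bibitem{Dales} H. G. Dales, ``A discontinuous homomorphism from $C(X)$'', Amer. J. Math. 101 (1979), 647--734.

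\bibitem{DalesBook} H. G. Dales, \emph{Banach Algebras and Automatic Continuity}, Oxford University Press, 2000.

\bibitem{DW1} H. G. Dales and W. H. Woodin, \emph{An Introduction to Independence for Analysts}, Cambridge University Press, 1987.

\bibitem{DW2} H. G. Dales and W. H. Woodin, \emph{Super-Real Fields}, Oxford University Press, 1996.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{Dumas} B. A. Dumas, ``Discontinuous homomorphisms of $C(X)$ with $2^{\aleph_0}>\aleph_2$'', arXiv:1701.08662; J. Symbolic Logic 89 (2024), 665--696.

\bibitem{Esterle1} J. Esterle, ``Sur l'existence d'un homomorphisme discontinu de $C(K)$'', Proc. London Math. Soc. (3) 36 (1978), 46--58.

\bibitem{Esterle2} J. Esterle, ``Injection de semi-groupes divisibles dans des alg\`ebres de convolution et construction d'homomorphismes discontinus de $C(K)$'', Proc. London Math. Soc. (3) 36 (1978), 59--85.

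\bibitem{Esterle3} J. Esterle, ``Kaplansky's and Michael's problems: a survey'', Ann. Funct. Anal. 3 (2012), no. 2, 66--88.

\bibitem{GJ} L. Gillman and M. Jerison, \emph{Rings of Continuous Functions}, Van Nostrand, 1960.

\bibitem{GMS} M. Goldstern, D. A. Mej\'{\i}a and S. Shelah, ``The left side of Cicho\'n's diagram'', Proc. Amer. Math. Soc. 144 (2016), 4025--4042.

\bibitem{Johnson} B. E. Johnson, ``Norming $C(\Omega)$ and related algebras'', Trans. Amer. Math. Soc. 220 (1976), 37--58.

\bibitem{Laver} R. Laver, ``Linear orders in $(\omega)^\omega$ under eventual dominance'', in \emph{Logic Colloquium '78}, North-Holland, 1979, 299--302.

\bibitem{Woodin} W. H. Woodin, ``A discontinuous homomorphism from $C(X)$ without CH'', J. London Math. Soc. (2) 48 (1993), 299--315.

\end{thebibliography}
\end{document}
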